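\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}
\newcommand{\YY}{\mathcal Y}
\newcommand{\FF}{\mathcal F}
\newcommand{\bw}{\bar w}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dv}{\nabla\cdot}

\begin{document}
\title[Crushed ice with diverging capacity]{Eigenvalue fluctuations for the crushed-ice problem: Diverging capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We perforate a domain in $\R^d$ by $m$ independent, uniformly placed balls whose total capacity $\mu$ tends to infinity. We prove a multivariate central limit theorem for the lowest Dirichlet eigenvalues when $\mu=o(\sqrt m)$ in $d=2,3$ and when $\mu\le c_0(m/\log m)^{2/d}$ in $d\ge4$. The first condition is necessary for the ground state to homogenize, and the second has the optimal order. In dimension four the limit is anomalous: if the volume fraction of the holes is $\gamma/\log m$ with $\gamma$ small, the Laplacian gets multiplied by $(1-4\gamma)^{1/4}$ and the leading term of the variance by $(1-4\gamma)^{-1/2}$.
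\end{abstract}
\maketitle

\section{Introduction and results}

Biskup, Fukushima and K\"onig \cite{BFK16,BFK17} showed that the lowest eigenvalues of a lattice Anderson Hamiltonian, scaled so that it homogenizes, have Gaussian fluctuations. Their motivation was the crushed-ice problem, in which the potential is infinite on many small random holes and zero elsewhere. Biskup and Fukushima \cite{BF} recently treated that problem in its classical scaling. In these works the disorder displaces the eigenvalues by a bounded amount. Here we let the displacement diverge and follow the Gaussian law up to the scale at which homogenization breaks down. In dimension four, both the homogenized operator and the variance change on the way, and we compute them.

Let $d\ge2$ and let $D$ be a connected open set with Lipschitz boundary and $\overline D\subset(0,1)^d$. Let $x_1,\dots,x_m$ be independent and uniform in $(0,1)^d$, and let $r=r_m\to0$. We write $\lambda_m^{(1)}\le\lambda_m^{(2)}\le\cdots$ for the Dirichlet eigenvalues of $-\Delta$ in $D\setminus\bigcup_i\overline{B_r(x_i)}$, and $u_m^{(k)}$ for orthonormal eigenfunctions. The same objects for the unperforated domain are $\lambda_D^{(k)}$ and $\varphi^{(k)}$. The capacity of one hole is
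\[
\kappa:=(d-2)|\mathbb S^{d-1}|\,r^{d-2}\quad(d\ge3),\qquad \kappa:=2\pi/\log(1/r)\quad(d=2).
\]
The total capacity is $\mu:=m\kappa$, and $\sigma:=\kappa\sqrt m$ will be the size of the fluctuations.

\begin{assumption}\label{ass}
As $m\to\infty$ we have $\mu\to\infty$ and
\begin{enumerate}
\item if $d=2,3$, then $\mu/\sqrt m\to0$;
\item if $d\ge4$, then $\mu\le c_0(m/\log m)^{2/d}$, where $c_0=c_0(d)>0$ is a small constant;
\item if $d=4$, then the limit $\gamma:=\lim\frac{\pi^2}2mr^4\log m$ exists.
\end{enumerate}
\end{assumption}

In $d=4$ the number $\frac{\pi^2}2mr^4$ is the total volume of the holes, and (2) makes $\gamma$ small. Set
\[
Z:=(1-4\gamma)^{-1/4}\quad\text{if }d=4,\qquad Z:=1\quad\text{otherwise}.
\]
We first describe the spectrum to order one.

\begin{theorem}\label{thm1}
Under Assumption~\ref{ass} there are numbers $E_m=(1+o(1))\mu$ such that, for each $k$,
\[
\lambda_m^{(k)}-E_m\ \overset{\PP}\longrightarrow\ Z^{-1}\lambda_D^{(k)}.
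\]
If $\lambda_D^{(k)}$ is simple then, with suitable signs, $u_m^{(k)}\to Z^{-1/2}\varphi^{(k)}$ weakly in $L^2(D)$, in probability.
\end{theorem}

The eigenfunctions thus converge in norm exactly when $Z=1$. The main result concerns the random correction.

\begin{theorem}\label{thm2}
Suppose that Assumption~\ref{ass} holds and that $\lambda_D^{(k_1)},\dots,\lambda_D^{(k_l)}$ are simple. Let $c_m^{(k)}$ be a median of $\lambda_m^{(k)}$. Then the vector
\[
\Bigl(\frac{\lambda_m^{(k_i)}-c_m^{(k_i)}}{\kappa\sqrt m}\Bigr)_{i=1,\dots,l}
\]
converges in law to a centered normal vector with covariance
\begin{equation}\label{cov}
\Sigma_{ij}=Z^2\int_D\varphi^{(k_i)}(x)^2\varphi^{(k_j)}(x)^2\,dx-1 .
\end{equation}
\end{theorem}

\begin{remark}
The term $-1$ is present because the number of holes is fixed. Since $|D|<1$, we have $\Sigma_{ii}>0$. When $Z=1$, \eqref{cov} is the covariance predicted by adding up the first-order effects $\kappa\varphi^{(k)}(x_i)^2$ of the holes. When $Z>1$ this prediction fails, although the holes occupy a vanishing volume. The eigenfunctions then carry a log-normal microstructure that is spread over all scales.
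\end{remark}

The Appendix shows that the range in Assumption~\ref{ass} cannot be enlarged by much.

\begin{theorem}\label{thm3}
Suppose that $mr^d\to0$.
\begin{enumerate}
\item If $\mu(\log m/m)^{2/d}\to\infty$, then $\lambda_m^{(k)}/\mu\to0$ and $\|u_m^{(k)}\|_1\to0$ in probability.
\item If $d=2,3$ and $\liminf\mu/\sqrt m>0$, then $u_m^{(1)}\ge0$ does not converge to $\varphi^{(1)}$ in $L^2(D)$ in probability.
\end{enumerate}
\end{theorem}

In three dimensions, the condition $\mu/\sqrt m\to0$ says that the total surface area of the ice tends to zero.

\begin{remark}
We do not identify the best $c_0$, and the formula for $Z$ is proved only for small $\gamma$. The centering is determined only to leading order. The holes are balls with uniformly distributed centers.
\end{remark}

The crushed-ice problem goes back to Kac \cite{Kac} and to Rauch and Taylor \cite{RT}. For bounded $\mu$, Gaussian fluctuations were found in $d=3$ by Figari, Orlandi and Teta \cite{FOT}. The paper \cite{BF} covers all $d\ge2$ and more general shapes and distributions of the holes. Three further lines of work are close to ours.
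\begin{enumerate}
\item Ozawa \cite{Oz} considered $n^\beta$ balls of radius of order $1/n$ in $d=3$. He proved a central limit theorem, with explicit centering, for $\beta$ slightly above $1$. Assumption~\ref{ass} corresponds to the whole range $1<\beta<2$.
\item Merkl and W\"uthrich \cite{MW} found a phase transition in $d\ge4$ for the leading order of the principal eigenvalue in a scaled Poisson potential.
\item For weakly coupled Gaussian white noise in $d=4$, Gabriel and Rosati \cite{GR} computed an effective variance of the Green function in perturbation theory. Deng and Shen \cite{DS} proved the Gaussian limit at small coupling. Both papers use diagrams. We have hard obstacles, and we obtain the constants from a Liouville equation for two coupled copies of the holes.
\end{enumerate}

The proof divides by the ground state of the perforated torus, as is done for periodic holes \cite{Van,SZ}. If the logarithm of the ground state has small mean oscillation, elliptic regularity shows that it hardly depends on any one hole. Concentration and stationarity then show that its mean oscillation is smaller still, and the circle is closed by inserting the holes one at a time. The pairing of concentration with stationarity is borrowed from \cite{GO,LOTT}, the perturbation argument for weights from \cite{CRW,BDGP}, and the martingale proof of the limit law from \cite{BFK16,BFK17}.

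\subsection*{Notations}
We identify the unit cube with the torus $\T$ and extend functions by zero into the holes and outside $D$. The symbols $\|\cdot\|_q$ and $\langle\cdot,\cdot\rangle$ refer to Lebesgue measure, $\fint$ is an average and $\wto$ is weak convergence. Throughout, $m$ is large. In compactness arguments we pass to subsequences along which the relevant limits in probability hold almost surely.

\section{Convergence to homogenized eigenvalues}

\subsection{The ground state on the torus}
Fix a small $\epsilon=\epsilon(d)>0$ and put $\delta:=\epsilon^2$. The constant $c_0$ is chosen afterwards. Constants $C$ do not depend on $\epsilon$ in Sections 2.1--2.2, and they never depend on $c_0$.

Let $a$ be the power of two with $\epsilon^2/4<\mu a^2\le\epsilon^2$. Cut $\T$ into \emph{cells} of side $a$ and let $N:=ma^d$. Unless stated otherwise, cubes are unions of cells. Put $p:=8$ if $d\le3$ and $p:=\lceil\log m\rceil$ if $d\ge4$. Assumption~\ref{ass} gives
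\begin{equation}\label{par}
\sigma\to0,\quad \kappa a^{2-d}\le\frac1N\to0,\quad N\ge\frac1a\ \ (d\le3),\quad \frac pN\le C_\epsilon\, c_0^{d/2}\ \ (d\ge4).
\end{equation}
Let $2^*:=2d/(d-2)$ for $d\ge3$ and $2^*:=4$ for $d=2$. As $\kappa m^{2/2^*}\to0$, we can choose $h$ with
\begin{equation}\label{h}
mh^d\to0,\qquad\kappa h^{-2d/2^*}\to0 .
\end{equation}
Then $r\ll h\ll a$ and $\mu h^2\to0$. Let $\theta_y$ equal one on $B_r(y)$, vanish off $B_h(y)$ and be harmonic in between. Then $-\Delta\theta_y$ is $\kappa'$ times the difference of the uniform probability measures on the two spheres, and
\begin{equation}\label{theta}
\kappa'=\|\nabla\theta_y\|_2^2=(1+o(1))\kappa,\qquad\|\theta_y\|_1\le C\kappa h^2,\qquad\|\nabla\theta_y\|_1\le C\kappa h .
\end{equation}

A \emph{configuration} $\omega$ consists of at most $m+1$ points of $\T$. Let $\Omega$ be the torus with the corresponding closed balls removed, $H$ the Dirichlet operator $-\Delta$ in $\Omega$, and $E$ its lowest eigenvalue. Let $w\ge0$ be the normalized projection of the function $1$ on the lowest eigenspace. The trial function $1-\max_{y\in\omega}\theta_y$ shows that
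\begin{equation}\label{Ebd}
E\le(1+o(1))\mu,\quad\text{so that}\quad Ea^2\le2\epsilon^2 .
\end{equation}
For $u\in H_0^1(\Omega)$ write
\[
Q(u):=\|\nabla u\|_2^2-E\|u\|_2^2,\qquad J_u:=w\nabla u-u\nabla w .
\]
We use three standard facts. The first is Picone's inequality $Q(u)\ge\int_{\{w>0\}}|J_u|^2/w^2$. The second is that, if $(H-\lambda)v=\psi$ and $\eta$ is Lipschitz, then
\begin{equation}\label{IMS}
\|\nabla(\eta v)\|_2^2-\lambda\|\eta v\|_2^2=\int\eta^2v\psi+\int|\nabla\eta|^2v^2 .
\end{equation}
The third is that such a $v$ satisfies $-\Delta|v|\le\lambda|v|+|\psi|$ across the holes. Hence, if $\lambda R^2\le1$,
\begin{equation}\label{loc}
\sup_{B_R}|v|+R\Bigl(\fint_{B_R}|\nabla v|^2\Bigr)^{1/2}\le C\fint_{B_{2R}}|v|+CR^2\sup_{B_{2R}}|\psi| .
\end{equation}
Let $v^*$ be the function whose value on a cell is the supremum of $|v|$ within distance $4a$ of that cell. Put $v^\sharp:=v^*+a^2\psi^*$.

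Let $\bw$ be the function equal on each cell to the average of $w$ there, and let $Y:=\log\bw$. For a cube $\Box$, write $Y_\Box:=\fint_\Box Y$ and $X_\Box:=\fint_\Box(Y-Y_\Box)^2$. Define
\begin{equation}\label{Phi}
\Phi:=\Bigl(\sum_\Box(a/R_\Box)^dX_\Box^p\Bigr)^{1/p},
\end{equation}
where the sum is over all $a^{-d}$ positions of a cube of each side $R_\Box\in\{2a,4a,\dots,1\}$. If $\bw$ vanishes somewhere, $\Phi:=\infty$. We call $\omega$ \emph{good} if $\Phi\le4\delta$.

The following facts hold when $\varpi=e^{Y'}$ and $\|Y'\|_{\rm BMO}$ is below a threshold depending only on $d$. Here $T:=\nabla\Delta^{-1}\dv$ and $q\in[\frac{12}{11},12]$.
\begin{itemize}
\item[(W1)] $\fint_\Box e^{\pm100d(Y'-Y'_\Box)}\le2$ for every cube.
\item[(W2)] $T$ and the maximal operator are bounded in the norm $\|\varpi\,\cdot\,\|_q$.
\item[(W3)] $\|\varpi(f-\int f)\|_{\hat q}\le C\|\varpi\nabla f\|_q$ if $1/\hat q:=1/q-1/d\ge1/12$.
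\end{itemize}
Indeed, (W1) is the John--Nirenberg inequality. It places $\varpi$ in the Muckenhoupt classes for which (W2) and (W3) are classical \cite{Stein,MuW}.

Let $\zeta\ge0$ be a fixed smooth radial probability density, rescaled to have support in $B_a$, and put $W:=\zeta*w^2$.

\begin{lemma}\label{flat}
If $\omega$ is good, then $\|Y\|_{\rm BMO}\le C\epsilon$, $w\le2\bw$ and $\|\bw^{\pm1}\|_{100d}\le C$. Moreover, for all $x$,
\[
\alpha(x)^2:=\fint_{B_a(x)}\Bigl(\frac w{\bw(x)}-1\Bigr)^2\le C\epsilon^{1/2},\qquad a^2\,\zeta*|\nabla w|^2\le C\epsilon^{1/2}\,\bw^2 .
\]
\end{lemma}

\begin{proof}
A cube of dyadic side $R\le1/2$ lies in at least $(R/a)^d$ cubes of side $2R$, so $X_\Box\le C\Phi$ for all cubes. This gives the BMO bound, and $|Y(x)-Y(z)|\le C\epsilon\log(2+|x-z|/a)$.

Let $K:=\epsilon^{-1/2}$ and let $\zeta_K$ be $\zeta$ dilated by $K$. On $B_{3Ka}(x)$ we have $\bw=(1+O(\epsilon^{1/2}))\bw(x)$, so $w\le C\bw(x)$ on $B_{Ka}(x)$ by \eqref{loc}. Since $\Delta w\ge-Ew$, the mean value inequality gives
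\[
w(x)\le\zeta_K*w(x)+CEK^2a^2\,\bw(x)\le(1+C\epsilon^{1/2})\bw(x).
\]
In the last step we replaced $\zeta_K$ by its maximum on each cell, at the cost of a factor $1+C/K$. As $w$ and $\bw$ have the same cell averages, $\fint_{B_a(x)}|w-\bw(x)|\le C\epsilon^{1/2}\bw(x)$. This bounds $\alpha$ and gives $a^2|\Delta W|\le C\epsilon^{1/2}\bw^2$. Testing the eigenvalue equation with $\zeta(x-\cdot)w$ yields $\zeta*|\nabla w|^2=EW+\frac12\Delta W$. The moment bound follows from (W1) and $1/2\le\|\bw\|_2\le1$.
\end{proof}

\subsection{Elliptic regularity}
In this subsection $\omega$ is good. The ratio $u/w$ is hard to control near clusters of holes, so we use its least-squares substitute
\[
f=f_u:=\zeta*(wu)/W .
\]
Differentiating gives
\begin{equation}\label{grad}
W\nabla f(x)=\zeta*J_u(x)+2\int\zeta(x-z)\bigl(u(z)-f(x)w(z)\bigr)\nabla w(z)\,dz .
\end{equation}

\begin{lemma}\label{sob}
For $u\in H^1_0(\Omega)$,
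\[
\|\bw\nabla f\|_2+a^{-1}\|u-fw\|_2+\bigl\|u-w\textstyle\int f\bigr\|_{2^*}\le CQ(u)^{1/2}.
\]
In particular, $E$ is simple.
\end{lemma}

\begin{proof}
Put $B:=\|\bw\nabla f\|_2$ and $v:=u-fw$. The Cauchy--Schwarz and Picone inequalities give $\|W^{-1/2}\zeta*J_u\|_2^2\le Q(u)$. In \eqref{grad}, write $u(z)-f(x)w(z)=v(z)+(f(z)-f(x))w(z)$ and use Lemma~\ref{flat}. This yields
\[
B\le CQ(u)^{1/2}+C\epsilon^{1/4}\bigl(a^{-1}\|v\|_2+B\bigr).
\]
The Poincar\'e inequality on $B_a(x)$ remains valid if the mean is taken against any probability density bounded by $Ca^{-d}$. We use the density proportional to $\zeta(x-\cdot)w$. Since $\zeta*(wv)(x)=\int\zeta(x-z)w(z)^2(f(x)-f(z))dz$, integration over $x$ gives
\[
\|v\|_2^2\le Ca^2(\|\nabla v\|_2^2+B^2).
\]
By \eqref{IMS}, $Q(fw)=\int w^2|\nabla f|^2$, so
\[
\|\nabla v\|_2^2=Q(v)+E\|v\|_2^2\le2Q(u)+CB^2+2\epsilon^2a^{-2}\|v\|_2^2 .
\]
For small $\epsilon$ the three displays imply $B+a^{-1}\|v\|_2+\|\nabla v\|_2\le CQ(u)^{1/2}$. Now apply the ordinary Sobolev inequality to $v$, and (W3) with $\varpi=\bw$ to $f$.
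\end{proof}

Let $\psi$ be bounded with $\langle\psi,w\rangle=0$. We call \emph{the solution} for $\psi$ the unique $v\in H_0^1(\Omega)$ with $(H-E)v=\psi$ and $\int f_v=0$. Testing with smooth multiples of $w$ shows that $\dv J_v=-w\psi$. With $f=f_v$, put
\[
V:=\bw v^\sharp,\qquad\MM:=\mathcal K*\bigl(\bw^2|\nabla f|+a\bw\psi^*\bigr),\qquad\mathcal K(x):=a^{-d}(1+|x|/a)^{-d-2}.
\]

\begin{proposition}\label{reg}
Let $\psi$ be supported in a cube of side $R$. Let $\varpi=1$ or $\varpi=(R_0+|x-x_0|)^{\pm\epsilon}$ with $R_0\ge a$. If $\frac{12}{11}\le q<\hat q\le12$ and $1/\hat q=1/q-1/d$, then
\begin{equation}\label{CZ}
\|\varpi\bw^2\nabla f\|_q+\|\varpi\MM\|_q+\|\varpi V\|_{\hat q}\le CR\,\|\varpi\bw\psi^*\|_q .
\end{equation}
Moreover, pointwise,
\begin{equation}\label{pw}
|\bw^2\nabla f-\zeta*J_v|\le C\alpha\,(\MM+\bw^2|\nabla f|),\qquad\bw\,|v-w\,\zeta*f|\le Ca\MM .
\end{equation}
\end{proposition}

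\begin{proof}
Fix $x$ and put $c:=\zeta*f(x)$, $e:=v-cw$ and $\eta:=\exp(-\epsilon_1|\cdot-x|/a)$, with $\epsilon_1=\epsilon_1(d)$ small. By \eqref{IMS},
\[
a^2\|\eta\nabla e\|_2^2\le C(\epsilon_1^2+\epsilon^2)\|\eta e\|_2^2+Ca^2\|\eta e\|_2\|\eta\psi\|_2 .
\]
The number $\zeta*f(z)-c=\zeta*f_e(z)$ is the integral of $e$ against a nonnegative function supported in $B_{2a}(z)$. That function has mass comparable to $1/\bw(z)$ and is bounded by $Ca^{-d}/\bw(z)$. The Poincar\'e inequality on $B_{2a}(z)$, integrated against $\eta(z)^2$, therefore gives
\[
\|\eta e\|_2\le Ca\|\eta\nabla e\|_2+C\|\eta\bw(\zeta*f-c)\|_2 .
\]
We have $|\zeta*f(z)-c|\le C|z-x|a^{-d}\int_{B_{|z-x|+a}(x)}|\nabla f|$. Also, $\bw(z)/\bw(x)$ and its reciprocal are at most $C(1+|z-x|/a)$. Since $\eta$ decays exponentially, we conclude that
\begin{equation}\label{e}
\|\eta e\|_2+a\|\eta\nabla e\|_2\le Ca^{1+d/2}\MM(x)/\bw(x).
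\end{equation}
With \eqref{loc}, this gives the second bound in \eqref{pw} and also
\begin{equation}\label{Vbd}
V\le C\bw^2|\zeta*f|+Ca\MM .
\end{equation}
Next, $|f(x)-c|=|\zeta*(we)(x)|/W(x)\le Ca\MM(x)/\bw(x)^2$. So $v-f(x)w$ obeys \eqref{e} on $B_a(x)$ as well. In \eqref{grad}, replace $\nabla w$ by $\nabla(w-\bw(x))$ and integrate by parts. The last term is then at most $C\alpha(x)\MM(x)$. Since $|W-\bw^2|\le C\alpha\bw^2$, the first bound in \eqref{pw} follows.

Put $A:=\bw^2\nabla f$. As $T\nabla f=\nabla f$, we have $A=e^{2Y}Te^{-2Y}A$. By (W2), the analytic family $z\mapsto e^{zY}Te^{-zY}$ is bounded in the norm $\|\varpi\,\cdot\,\|_q$ for $|z|\le1/(C\epsilon)$. Cauchy's estimate then gives $\|\varpi(A-TA)\|_q\le C\epsilon\|\varpi A\|_q$.

Further, $T(\zeta*J_v)=-\zeta*\nabla\Delta^{-1}(w\psi)$, where $w\psi$ has mean zero and is supported in the cube $\Box$. On $\Box$, any smooth $g$ differs from its average by at most $CR$ times the maximal function of $\nabla g$. Duality and (W2) thus give $\|\varpi T(\zeta*J_v)\|_q\le CR\|\varpi\bw\psi^*\|_q$.

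By Young's inequality, convolution with $\mathcal K$ is bounded in $\|\varpi\,\cdot\,\|_q$, and it maps this norm into $\|\varpi\,\cdot\,\|_{\hat q}$ with a factor $C/a$. Using \eqref{pw} and $\alpha\le C\epsilon^{1/4}$, we arrive at
\[
\|\varpi A\|_q\le C\epsilon^{1/4}\|\varpi A\|_q+CR\|\varpi\bw\psi^*\|_q .
\]
This bounds $A$ and $\MM$. The bound on $V$ follows from \eqref{Vbd} and (W3) with the weight $\varpi\bw^2$.
\end{proof}

\subsection{Moving one hole}
A \emph{neighbor} $\omega'$ of $\omega$ is obtained by deleting at most one point and adding at most one. Let $\YY$ be the set of these points. Primes refer to $\omega'$. Suppose that $(H-\lambda)v=\psi$, that $H'u'=\lambda'u'$, and that $\Theta$ is Lipschitz and vanishes on the holes centered in $\YY$. Testing the two equations with $\Theta u'$ and $\Theta v$ gives
\begin{equation}\label{green}
\int\nabla\Theta\cdot(u'\nabla v-v\nabla u')=\langle\psi,\Theta u'\rangle-(\lambda'-\lambda)\langle v,\Theta u'\rangle .
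\end{equation}
Write $\bw'/\bw=\Lambda\varrho$, where $\Lambda$ is a constant and $\max\varrho=1$.

\begin{lemma}\label{sens}
Let $\omega$ be good. Then $|E'-E|\le C\kappa\sum_{y\in\YY}\bw(y)^2$. For bounded $\psi\perp w$,
\[
|\langle\psi,w'\rangle|\le\Lambda\sum_{y\in\YY}c_\psi(y),\qquad\text{where } c_\psi:=C\kappa\bigl(V+\|V\|_1\bw^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $M_0:=\max_{\YY}\bw$, $M:=\max_{y\in\YY}\sup_{B_h(y)}w'$ and $\Theta:=\prod_{\YY}(1-\theta_y)$. Both $M_0$ and $M$ are at most $Ca^{-d/2}$, and $\kappa h^2a^{-d}\to0$. So $\|\Theta w\|_2$ and $\|\Theta w'\|_2$ tend to one. Then \eqref{IMS} gives
\[
-C\kappa M^2\le E'-E\le C\kappa M_0^2,\qquad Q(\Theta w')\le C\kappa(M_0^2+M^2).
\]
By \eqref{loc}, $M\le C\max_{\YY}\fint_{B_a(y)}\Theta w'+o(M)$. Apply Lemma~\ref{sob} to $\Theta w'$ and use $M_0\le Ca^{-d/2^*}$ to get
\[
M\le CM_0+Ca^{-d/2^*}\sqrt\kappa\,(M_0+M)+o(M).
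\]
By \eqref{h}, $M\le CM_0$, which is the first claim.

Now use \eqref{green} with $u'=w'$ and with $\Theta$ a product of smooth cutoffs that equal one off $B_{2r}(y)$. Note that $w'\le C\Lambda\bw(y)$ on $B_a(y)$. By \eqref{loc} at scale $r$, the left-hand side is at most
\[
Cr^{d-2}\sum_{y\in\YY}\Bigl(\sup_{B_{4r}(y)}|v|+\frac{r^2}{a^2}v^\sharp(y)\Bigr)\Bigl(\sup_{B_{4r}(y)}w'+\frac{r^2}{a^2}\Lambda\bw(y)\Bigr).
\]
For $d\ge3$ this is at most $C\kappa\Lambda\sum_{\YY}V(y)$. For $d=2$ the same bound holds, because one of $|v|$ and $w'$ vanishes on $B_r(y)$. Comparison with the barrier $\log(|x-y|/r)/\log(a/r)$ then gains a factor $C\kappa$ on $B_{4r}(y)$.

Removing $\Theta$ from the right-hand side of \eqref{green} costs at most $Cr^da^{-2}\Lambda\sum_{\YY}V(y)$, and $r^da^{-2}\le C\kappa$. Finally, $|\langle v,w'\rangle|\le\Lambda\|V\|_1$.
\end{proof}

We now estimate $c_\psi$, which is constant on cells. Define
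\[
\sigma_R:=\sigma R^{1/2}\ \ (d\le3),\qquad\sigma_R:=\sigma R^{2-d/2}\ \ (d\ge4),\qquad S_R^2:=\sum_{a\le2^{-j}\le R}\sigma_{2^{-j}}^2,
\]
and put $S:=S_1$. We have $\|c_\psi\|_2\le C\kappa\|V\|_2$. If $\psi$ is supported in a cube $\Box$ of side $R$, then \eqref{CZ} with $\hat q=2$ (or $\hat q=4$ if $d=2$) gives
\begin{equation}\label{atom}
\sqrt m\,\|c_\psi\|_2\le C\sigma_R|\Box|^{1/2}\|\bw\psi^*\|_2 .
\end{equation}

If $\phi$ is constant on cells and has mean zero, we use $\psi=\phi/\bw$ and write $c_\phi$. Then $\langle\psi,w'\rangle=\Lambda\int\phi\varrho$. Consider $\phi=1_{\Box'}/|\Box'|-1_\Box/|\Box|$ for cubes $\Box'\subset\Box$ of sides $R'\le R$. Write it as a telescoping sum of such differences $\phi_j$ along nested cubes whose sides $R_j$ roughly double. In $d=4$, let $x_0\in\Box'$ and $R_j\le R_l$. Applying \eqref{CZ} with the weights $(R_j+|x-x_0|)^{\pm\epsilon}$ yields
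\begin{equation}\label{orth}
\int\Bigl(1+\frac{|x-x_0|}{R_j}\Bigr)^{2\epsilon}V_j^2\le C,\qquad\int V_jV_l\le C(R_j/R_l)^{\epsilon},
\end{equation}
and the same holds if $V_j$ and $V_l$ come from two different good configurations. For $d\ne4$ the bounds \eqref{atom} form a geometric series. In all cases, therefore,
\begin{equation}\label{tele}
\sqrt m\|c_\phi\|_2\le CS_R,\quad\text{and in $d=4$ also}\quad\sqrt m\|c_\phi\|_2\le C\sigma\sqrt{1+\log(R/R')}.
\end{equation}
In particular, if the cells $z,z'$ lie in a cube of side $R$, then $|\varrho(z)-\varrho(z')|\le\sum_{\YY}c_{zz'}(y)$ with $\sqrt m\|c_{zz'}\|_2\le CS_R$. Any function $c$ that is constant on cells satisfies $\sup c\le\sqrt{m/N}\,\|c\|_2$. Hence
\begin{equation}\label{b}
1-b\le\varrho\le1,\qquad b:=CS/\sqrt N\to0,\qquad bS\le C\sigma_a .
\end{equation}
The last two claims follow from \eqref{par}, since $S\le C\sigma$ for $d\le3$, while $S^2\le Cp\sigma_a^2$ and $\sigma_a^2\le1/N$ for $d\ge4$.

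Call a functional $F$ \emph{$\ell$-Lipschitz at $\omega$} if there is $c\ge0$, constant on cells, such that $\sqrt m\|c\|_2\le\ell$ and $|F(\omega')-F(\omega)|\le\sum_{\YY}c(y)$ for all neighbors $\omega'$.

\begin{lemma}\label{lip}
The following hold at every good $\omega$, with $\Box$ a cube of side $R$.
\begin{enumerate}
\item $Y(z)-Y(z')$ is $CS_R$-Lipschitz for $z,z'\in\Box$.
\item $\int\phi Y$ is $(\sqrt m\|c_\phi\|_2+C\sigma_a\|\phi\|_1)$-Lipschitz.
\item Suppose that $\phi$ is supported in $\Box$, that $\|\phi\|_2\le C|\Box|^{-1/2}$ and that
\[
\Bigl|F(Y+G)-F(Y)-\int\phi\,G\Bigr|\le C\fint_\Box(G-G_\Box)^2
\]
for all $G$ constant on cells. Then $F(Y)$ is $C(\sigma_R+\sigma_a)$-Lipschitz. This applies to $F=X_\Box$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to a constant, $Y'-Y$ equals $G:=\log\varrho$. By \eqref{b},
\[
G(z)-G(z')=(1+O(b))(\varrho(z)-\varrho(z')).
\]
This gives (1). It also shows that $|\int\phi G-\int\phi\varrho|$ is at most $Cb\|\phi\|_1$ times an average of the sums $\sum_{\YY}c_{zz'}(y)$. Likewise, $\fint_\Box(G-G_\Box)^2$ is at most $Cb$ times such an average. Now use $bS\le C\sigma_a$ and \eqref{atom}.
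\end{proof}

\subsection{Good configurations are typical}
Let $\omega$ consist of $n\le m$ independent uniform points. Let $\NN$ be one plus the largest number of points in a cell divided by $N$. Binomial exponential moments and \eqref{par} give $\E e^{N\NN}\le e^{CN}$. So $\|\NN\|_{L^p(\PP)}\le C$, and $\PP(\NN>C_0)\le e^{-N}$ for a suitable constant $C_0$.

If $F$ is $\ell(\omega)$-Lipschitz at each $\omega$, its Efron--Stein variance proxy is at most $2\NN\ell^2$. By \cite[Theorem 15.5]{BLM}, for $q\ge2$,
\begin{equation}\label{conc}
\|F-\E F\|_{L^q(\PP)}\le C\sqrt q\,\bigl\|\ell\sqrt\NN\bigr\|_{L^q(\PP)} .
\end{equation}
Let $\bar\sigma:=\sigma$ for $d\le3$ and $\bar\sigma:=\sigma_a$ for $d\ge4$. Put $\beta:=\sqrt p\,\bar\sigma$. By \eqref{par}, $\bar\sigma\to0$, and $\beta$ is as small as we wish once $c_0$ is small and $m$ is large.

\begin{proposition}\label{boot}
Uniformly in $n\le m$, we have $\PP(\Phi>\delta/20)\le(C\beta)^p$. This tends to zero, and for $d\ge4$ and small $c_0$ it is at most $m^{-100}$.
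\end{proposition}

\begin{proof}
Write $[\,\cdot\,]$ for the weighted $\ell^p$-norm in \eqref{Phi}, so that $\Phi=[X]$. The cubes of side $R$ have total weight $R^{-d}$. Hence $[\sigma_R+\sigma_a]\le C\bar\sigma$ and $[S_R^2]\le C\beta^2$.

\emph{Step 1: $\Phi$ is Lipschitz.} Let $\omega$ be good, and let $c_\Box$ be the function that Lemma~\ref{lip} provides for $X_\Box$. Put $B_\Box:=2\sup c_\Box$. Then $|\Phi'-\Phi|\le[B]\le C\bar\sigma/\sqrt N\le C\beta/p$. If also $\Phi\ge\delta/20$, the mean value theorem for $p$-th powers gives
\[
(\Phi-[B])^{p-1}|\Phi'-\Phi|\le\sum_{y\in\YY}\sum_\Box(a/R_\Box)^d(X_\Box+B_\Box)^{p-1}c_\Box(y).
\]
By H\"older's inequality, $\Phi$ is then Lipschitz with constant
\[
C\bar\sigma\Bigl(\frac{\Phi+[B]}{\Phi-[B]}\Bigr)^{p-1}\le C\bar\sigma .
\]
Let $\chi$ be the piecewise linear function of $\Phi$ that equals one for $\Phi\le\delta$ and zero for $\Phi\ge2\delta$. If $\omega$ is not good, all its neighbors have $\Phi'>2\delta$, by the bound on $|\Phi'-\Phi|$ applied at $\omega'$. So $\chi$ is $C\bar\sigma$-Lipschitz at every configuration.

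\emph{Step 2: $\Phi\chi^2$ is small.} By stationarity, $(Y(z)-Y(z'))\chi$ has mean zero. Since $X_\Box=\frac12\fint_\Box\fint_\Box(Y(z)-Y(z'))^2$, Lemma~\ref{lip}(1) and \eqref{conc} with $q=2$ give
\begin{equation}\label{mean}
\E(X_\Box\chi^2)\le CS_R^2+C\bar\sigma^2\,\E(\NN X_\Box1_{\rm good}).
\end{equation}
So $[\E(X\chi^2)]\le C\beta^2$. Moreover, $X_\Box\chi^2$ is $C(\sigma_R+\sigma_a+\bar\sigma X_\Box1_{\rm good})$-Lipschitz. Apply \eqref{conc} with $q=p$, and sum the $p$-th powers with the weights of \eqref{Phi}. Together with \eqref{conc} for $\chi$ itself, this yields
\begin{equation}\label{two}
\|\Phi\chi^2\|_{L^p(\PP)}+\|\chi-\E\chi\|_{L^p(\PP)}\le C\beta .
\end{equation}

\emph{Step 3: continuity in $n$.} Let $e_n:=\E\chi$ for $n$ points. Since $\chi^2(1-\chi)\le\Phi\chi^2/\delta$, \eqref{two} gives $e_n^2(1-e_n)\le C\beta$. So $e_n$ is close to $0$ or close to $1$. But $e_0=1$, and $|e_{n+1}-e_n|\le C\beta$ by Step 1. Hence $e_n\ge3/4$ for all $n\le m$. Chebyshev's inequality and \eqref{two} now bound both $\PP(\chi\le1/2)$ and $\PP(\Phi>\delta/20,\ \chi>1/2)$ by $(C\beta)^p$.
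\end{proof}

\begin{lemma}\label{micro}
We have $\alpha(x)\to0$ in probability, uniformly in $x$.
\end{lemma}

\begin{proof}
By \eqref{mean}, the values of $Y$ on adjacent cells differ by $o(1)$ in probability. Fix $K$ and cut a cell $z$ into subcubes $z_i$ of side $a/K$. By the Poincar\'e inequality and \eqref{loc}, $w$ differs from its averages on the $z_i$ by at most $C\bw/K$ in mean square. So it suffices to show that $\Pi_i:=\fint_{z_i}w/\bw(z)\to1$.

For $\psi:=(1_{z_i}/|z_i|-\Pi_i1_z/|z|)/\bw(z)$ we have $\psi\perp w$ and $\langle\psi,w'\rangle=\Lambda\varrho(z)(\Pi_i'-\Pi_i)$. By \eqref{atom}, $\Pi_i\chi$ is $C_K\bar\sigma$-Lipschitz, so $\Pi_i$ is asymptotically deterministic. The variables $\Pi_i\bw(z)$ all have the same law, by translation invariance, and $\log\bw(z)$ is tight. Hence the $\Pi_i$ are asymptotically equal, and their average is one.
\end{proof}

\subsection{The homogenized problem}
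The next statement contains everything we need to know about $w$ at the macroscopic scale.

\begin{proposition}\label{macro}
Let $\omega$ consist of $m$ or $m-1$ independent uniform points. Let $\tilde\omega$ be a copy that shares $n$ of these points and is otherwise independent, where $n/m\to s$. The following hold in probability.
\begin{enumerate}
\item $w\wto Z^{-1/2}$, $w^2\wto1$ and $w^2\tilde w^2\wto(1-s+sZ^{-2})^{-2}$.
\item For $\varphi\in C^\infty(\T)$, let $\psi_\varphi:=-Z^{-1}w(\Delta\varphi-\langle w^2,\Delta\varphi\rangle)$. Let $v_\varphi$ be the solution for $\psi_\varphi$ plus $w\int\varphi$. Then $\|v_\varphi-w\varphi\|_2\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof when $Z=1$]
Here $S\to0$, so $X_\T\to0$ by \eqref{mean}. By (W1), Lemma~\ref{micro} and the normalization, $w$ and $\bw$ tend to one in $L^q$ for all $q<100d$. This gives (1).

For (2), use \eqref{CZ} with $\hat q=4$. Then $\bw^2\nabla f$ is bounded in $L^q$ and $f$ is precompact in $L^3$. By \eqref{pw} and Lemma~\ref{micro}, $\zeta*J_v$ has the same weak limit points as $\nabla f$. Since $\dv J_v=-w\psi_\varphi$, every limit of $f$ solves $\Delta f=\Delta\varphi$. The second bound in \eqref{pw} completes the proof.
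\end{proof}

The case $Z>1$ is proved in Section~\ref{four}. From Section~\ref{gauss}, that proof uses only Lemma~\ref{flux} and \eqref{wclose}, which do not rely on Proposition~\ref{macro}.

We write $H_D$, $\lambda^{(k)}$ and $u^{(k)}$ for the Dirichlet problem in $D\cap\Omega$.

\begin{proposition}\label{hom}
For $m$ or $m-1$ uniform points, $\lambda^{(k)}-E\to Z^{-1}\lambda_D^{(k)}$ in probability. If $\lambda_D^{(k)}$ is simple then, with suitable signs, $\|u^{(k)}-w\varphi^{(k)}\|_2\to0$ in probability.
\end{proposition}

\begin{proof}
Let $\varphi\in C_c^\infty(D)$, and let $\vartheta\in C_c^\infty(D)$ equal one on the support of $\varphi$. By \eqref{IMS} and Proposition~\ref{macro},
\[
Q(\vartheta v_\varphi)\to Z^{-1}\|\nabla\varphi\|_2^2,\qquad\|\vartheta v_\varphi\|_2\to\|\varphi\|_2 .
\]
As $v_\varphi$ is linear in $\varphi$, the min-max principle gives $\limsup(\lambda^{(k)}-E)\le Z^{-1}\lambda_D^{(k)}$.

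Conversely, let $u\in H_0^1(D\cap\Omega)$ with $\|u\|_2=1$ and $Q(u)\le C$. By Lemmas~\ref{sob} and~\ref{flat}, $f_u$ is bounded in $W^{1,q}$ for $1/q=1/2+1/(100d)$. It is therefore precompact in $L^{2d/(d-1)}$. Along a subsequence, $\|u-wf\|_2\to0$ for a fixed function $f$ that vanishes off $\overline D$. For smooth $\varphi$,
\[
Q(u)\ge2\langle\psi_\varphi,u\rangle-\langle\psi_\varphi,v_\varphi\rangle\longrightarrow Z^{-1}\bigl(2\langle\nabla\varphi,\nabla f\rangle-\|\nabla\varphi\|_2^2\bigr).
\]
Hence $f\in H_0^1(D)$ and $\liminf Q(u)\ge Z^{-1}\|\nabla f\|_2^2$.

Apply this to $u^{(1)},\dots,u^{(k)}$. The limits are orthonormal, because $w^2\wto1$, and the $j$-th one has energy at most $\lambda_D^{(j)}$. By induction on $j$ they are eigenfunctions for $\lambda_D^{(j)}$, and all the inequalities are equalities.
\end{proof}

\section{Gaussian limit law}\label{gauss}

In this section $\omega'=\omega\cup\{y\}$ and $D_yF:=F(\omega')-F(\omega)$. For a symmetric functional $F$ of the $m$ points, put $\FF_n:=\sigma(x_1,\dots,x_n)$ and let $\omega^n$ be the configuration without $x_n$. Then
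\begin{equation}\label{mart}
F-\E F=\sum_{n=1}^m\Delta_n,\qquad\Delta_n=\E\Bigl(D_{x_n}F(\omega^n)-\int D_yF(\omega^n)\,dy\Bigm|\FF_n\Bigr).
\end{equation}
For two such functionals,
\begin{equation}\label{brack}
\E\bigl(\Delta^F_n\Delta^G_n\bigm|\FF_{n-1}\bigr)=\E\Bigl(\operatorname{Cov}_y\bigl(D_yF(\omega),D_yG(\tilde\omega)\bigr)\Bigm|\FF_{n-1}\Bigr).
\end{equation}
Here $y$ is uniform, and $\omega,\tilde\omega$ have $m-1$ points each, share $x_1,\dots,x_{n-1}$ and are otherwise independent. So we need the effect of one additional hole. Constants may now depend on $D$ and $k$.

\begin{lemma}\label{incr}
Let $\omega$ be good and put $U:=\sum_{j\le k+1}(u^{(j)})^*$. Then $0\le\lambda^{(k+1)}-E\le C$, $\|U\|_6\le C$, and $0\le D_y\lambda^{(j)}\le C\kappa U(y)^2$ for $j\le k+1$.
\end{lemma}

\begin{proof}
For the first claim, use the trial functions $w\varphi$ with $k+1$ disjointly supported bumps $\varphi$.

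For the second, let $u=u^{(j)}$ and $z:=(H-E+1)^{-1}|u|$. Domain monotonicity of the resolvent gives $|u|\le Cz$. Thus $|(H-E)z|\le Cz$, and $\|z^*\|_2\le C$ by \eqref{loc}. Now $z=v+cw$, where $v$ is the solution for $|u|-z$ and $|c|\le1+C\|V\|_1$. So \eqref{CZ} gives $\|\bw z^*\|_{\hat q}\le C+C\|\bw z^*\|_q$. Starting from $q=3/2$, we reach $\|\bw z^*\|_{12}\le C$ in finitely many steps. Hence $\|z^*\|_6\le C$.

For the third, let $u$ be a unit vector in the span of $u^{(1)},\dots,u^{(j)}$. Then $\langle u,(H_D-\lambda^{(j)})u\rangle\le0$ and $|(H_D-\lambda^{(j)})u|\le CU$. By \eqref{IMS} and \eqref{theta},
\[
\|\nabla((1-\theta_y)u)\|_2^2-\lambda^{(j)}\|(1-\theta_y)u\|_2^2\le C\kappa U(y)^2 .
\]
Since $U\le Ca^{-d/2}$, we have $\|(1-\theta_y)u\|_2\to1$, and the min-max principle applies.
\end{proof}

The next lemma holds both on the torus and in $D$. In the second case we consider only $y$ with $B_{4h}(y)\subset D$.

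\begin{lemma}\label{flux}
Let $\NN\le C_0$ and $\lambda\le3\mu$. Let $(H-\lambda)u=0$ and $(H-\lambda)v=\psi$. Outside a set that fills a fraction $o(1)$ of each cell, every $y$ has the following property. Suppose that $H'u'=\lambda'u'$ with $\lambda'\le3\mu$, that $U\ge u^*(y)$, and that $\fint_{B_{3h}(y)}|u'-u|=o(U)$. Then
\[
(\lambda'-\lambda)\langle v,(1-\theta_y)u'\rangle-\langle\psi,u'\rangle=\kappa\,v(y)u(y)+o(\kappa)\,v^\sharp(y)U .
\]
\end{lemma}

\begin{proof}
We require that $B_{4h}(y)$ meets no hole of $\omega$, that $h^2\fint_{B_{4h}(y)}|\nabla v|^2\le(h/a)v^\sharp(y)^2$, and that the same holds for $u$. By \eqref{loc} and Markov's inequality, this excludes a fraction at most $C(mh^d+h/a)$ of each cell.

For the remaining $y$, interior estimates give $h|\nabla v|=o(v^\sharp(y))$ and $h|\nabla u|=o(U)$ on $B_{3h}(y)$. They also give $|u'|\le CU$ on $B_h(y)$ and $u'=u(y)+o(U)$ on $\partial B_h(y)$. Take $\Theta=1-\theta_y$ in \eqref{green}. Since $u'=0$ on $\partial B_r(y)$,
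\[
\int\nabla\theta_y\cdot(u'\nabla v-v\nabla u')=2\int u'\,\nabla\theta_y\cdot\nabla v+\kappa'\fint_{\partial B_h(y)}vu' .
\]
By \eqref{theta}, the first term on the right and $\langle\psi,\theta_yu'\rangle$ are both $o(\kappa)v^\sharp(y)U$.
\end{proof}

For good $\omega$, the hypothesis of the lemma holds with $u=w$, $u'=w'$ and $U=w^*(y)$. Indeed, $Q(w')=E'-E\le C\kappa\bw(y)^2$ and $\bw\le Ca^{-d/2^*}$. So Lemma~\ref{sob} and \eqref{h} give
\begin{equation}\label{wclose}
\|w'-w\|_2\le C\|w'-w\|_{2^*}\le C\sqrt\kappa\,\bw(y)\to0,\qquad\fint_{B_{3h}(y)}|w'-w|=o(\bw(y)).
\end{equation}
In the same way $\bw'(y)/\bw(y)\to1$, so that $\Lambda\to1$.

Fix $k$ with $\lambda_D^{(k)}$ simple. Let $\chi_1$ be the cutoff $\chi$ evaluated at $4\Phi$, and let $\tau(t):=\max(-1,\min(1,t))$. Put
\[
F:=\chi_1\,\tau(\lambda^{(k)}-c_m^{(k)}).
\]

\begin{proposition}\label{key}
We have $\lambda_m^{(k)}-c_m^{(k)}\to0$ in probability. For $\omega$ consisting of $m-1$ uniform points,
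\[
\E\int\Bigl(\kappa^{-1}D_yF-\varphi^{(k)}(y)^2w(y)^21_{\rm good}\Bigr)^2dy\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{incr}, $|D_yF|\le C\kappa U(y)^21_{\rm good}+|D_y\chi_1|$. By Proposition~\ref{boot} and Step 1 of its proof,
\[
\E\int|D_y\chi_1|^2dy\le C\bar\sigma^2m^{-1}\,\PP(\Phi>\delta/20)=o(\kappa^2).
\]
Thus $\operatorname{Var}F\le C\sigma^2\to0$ by \eqref{mart}. As $c_m^{(k)}$ is a median, this proves the first claim. It also shows that, with probability tending to one, $D_yF=D_y\lambda^{(k)}$. Since $\|U\|_6\le C$ supplies uniform integrability, it remains to prove that
\[
\kappa^{-1}D_y\lambda^{(k)}-\varphi^{(k)}(y)^2w(y)^2\to0
\]
in probability, for $y$ uniform in $D$. (If $y$ is at distance more than $r$ from $D$, both terms vanish.)

Let $u_j'$, $j\le k$, be the eigenfunctions for $\omega'$, and let $P$ project on $u^{(1)},\dots,u^{(k)}$. Put $p_i:=\sum_{j\le k}\langle u_j',u^{(i)}\rangle^2$. Then $p_i\le1$ and $\sum_ip_i=k$. Lemma~\ref{incr} therefore gives
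\[
\sum_{i>k}(\lambda^{(i)}-\lambda^{(k)})p_i\le\sum_{j\le k}D_y\lambda^{(j)}\le C\kappa U(y)^2 .
\]
By Proposition~\ref{hom}, $\lambda^{(k+1)}-\lambda^{(k)}$ stays bounded away from zero with probability tending to one. On this event, Lemma~\ref{sob} yields $\|(1-P)u_k'\|_{2^*}\le C\sqrt\kappa\,U(y)$.

By Proposition~\ref{hom} and \eqref{wclose}, $\|u_k'-u^{(k)}\|_2\to0$ for a suitable sign. Hence $|Pu_k'-u^{(k)}|=o(U)$ pointwise. With \eqref{h}, we obtain $\fint_{B_{3h}(y)}|u_k'-u^{(k)}|=o(U(y))$.

Now apply Lemma~\ref{flux} with $u=v=u^{(k)}$ and $\psi=0$. Since $U(y)$ is tight, it gives $\kappa^{-1}D_y\lambda^{(k)}-u^{(k)}(y)^2\to0$. We conclude by Proposition~\ref{hom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $E_m:=c_m^{(1)}-Z^{-1}\lambda_D^{(1)}$. Propositions~\ref{hom} and~\ref{key} give $E-E_m\to0$ and the convergence of the eigenvalues. Propositions~\ref{hom} and~\ref{macro} give that of the eigenfunctions.

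It remains to identify $E_m$ to leading order. For good $\omega$ with $\NN\le C_0$, Lemma~\ref{flux} with $u=v=w$ gives $\int D_yE\,dy\ge(1-o(1))\kappa$. Always $D_yE\ge0$. Summing over $n<m$ and using Proposition~\ref{boot}, we find $\E E\ge(1-o(1))\mu$. With \eqref{Ebd}, this shows that $E/\mu\to1$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $F_i$ be the functional $F$ for $k=k_i$. In \eqref{mart}, replace $D_yF_i$ by $\kappa\,\varphi^{(k_i)}(y)^2w(y)^21_{\rm good}$. Martingale increments are orthogonal, so by Proposition~\ref{key} the sum changes by $o(\sigma)$ in $L^2(\PP)$.

The new increments are at most $C\kappa$ in $L^3(\PP)$, so the Lindeberg condition holds. By \eqref{brack} and Proposition~\ref{macro}(1), their conditional covariances at step $n=\lceil sm\rceil$, divided by $\kappa^2$, converge in $L^1(\PP)$ to
\[
(1-s+sZ^{-2})^{-2}\int(\varphi^{(k_i)})^2(\varphi^{(k_j)})^2-1 .
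\]
They are bounded, and the integral of this limit over $s\in(0,1)$ is $\Sigma_{ij}$. By the martingale central limit theorem \cite{Brown}, the vector $((F_i-\E F_i)/\sigma)_i$ has the asserted limit law.

Finally, $F_i=\lambda_m^{(k_i)}-c_m^{(k_i)}$ with probability tending to one. Since $c_m^{(k_i)}$ is a median and $\Sigma_{ii}>0$, we get $\E F_i=o(\sigma)$.
\end{proof}

\section{Dimension four}\label{four}

We now prove Proposition~\ref{macro} for $d=4$ and $\gamma>0$. In this case $\sigma_R=\sigma$ for all $R$ and $S\le C$. With $L:=\log_2(1/a)$,
\begin{equation}\label{gam}
\sigma^2L\log2\to8\pi^2\gamma .
\end{equation}
We redefine $Y:=0$ on the event $\{\Phi>\delta\}$. Then $|Y|\le C\log m$ always. By Proposition~\ref{boot}, the events $\{\Phi>\delta/20\}$ and $\{\NN>C_0\}$ contribute $o(1)$ to all the moments and sums below, and we ignore them.

\subsection{The log-normal law}
Let $\Box_j$, $0\le j<L$, be the cube of side $(2^{j+1}-1)a$ centered at the cell containing the origin. For $t\in[0,1]$, let $j(t):=\lfloor t(L-1)\rfloor$ and $R_t:=2^{j(t)}a$. Let $Y_t(x)$ be the average of $Y$ over the translate of $\Box_{j(t)}$ centered at the cell of $x$. Thus $Y_0=Y$. \emph{At scale $t$} will mean as a function of $x/R_t\in\R^4$.

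By stationarity, $Y_t-Y_{t'}$ has mean zero. By Lemma~\ref{lip}(2), \eqref{tele} and \eqref{conc},
\begin{equation}\label{inc}
\|Y_t(x)-Y_{t'}(x)\|_{L^{12}(\PP)}\le C|t-t'|^{1/2}+o(1).
\end{equation}
In the same way, $Y_t(x)-Y_t(0)\to0$ in $L^{12}(\PP)$ whenever $|x|=O(R_t)$.

For copies $\omega,\tilde\omega$ that share $\lfloor sm\rfloor$ points, put
\[
\Gamma_m(s,t):=\E\bigl[(Y-Y_t)(0)\,(\tilde Y-\tilde Y_t)(0)\bigr].
\]
This equals $\sum_{n\le sm}\E\Delta_n^2$ for the functional $(Y-Y_t)(0)$, and each term is at most $C/m$. With \eqref{inc}, we may pass to a subsequence along which $\Gamma_m$ converges uniformly to a continuous function $\Gamma$. Write $\nu(t):=\Gamma(1,t)$. By \eqref{b}, the presence of one point more or less does not affect what follows.

Fix $t\in(0,1]$ and an integer $n$. Put $t_i:=it/n$ and $\eta_i:=Y_{t_{i-1}}-Y_{t_i}$, so that $Y-Y_t=\sum_{i\le n}\eta_i$.

\begin{lemma}\label{logn}
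The pairs $(\eta_i,\tilde\eta_i)(0)$, $i\le n$, are asymptotically independent. At scale $t_i$, each bounded continuous function of $(\eta_l,\tilde\eta_l)_{l\le i}$ minus its expectation tends weakly to zero, in probability. The pair $(Y-Y_t,\tilde Y-\tilde Y_t)(0)$ is asymptotically centered normal, with variances $\nu(t)$ and covariance $\Gamma(s,t)$.
\end{lemma}

\begin{proof}
We may take the function to be smooth with bounded derivatives. Its average over a cube of side $O(R_{t_i})$ and at least $cR_{t_i}$ is a functional as in Lemma~\ref{lip}(3), jointly in $Y$ and $\tilde Y$. So its variance is $O(\sigma^2)$, which proves the second claim.

At scale $t_{i-1}$, the pair $(\eta_i,\tilde\eta_i)$ is asymptotically constant in space. By stationarity, the expectation of a function of this pair times a function of the earlier pairs may be averaged over a cube at that scale. The second claim then shows that it factorizes. The last claim follows from Lyapunov's central limit theorem as $n\to\infty$, because $\E|\eta_i|^3\le Cn^{-3/2}$ by \eqref{inc}.
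\end{proof}

By (W1) and \eqref{inc}, the second claim extends to polynomials of degree at most four and to fixed small powers of $A$ and $\tilde A$, where
\[
A:=e^{2(Y-Y_t)} .
\]

\subsection{The effective conductivity}
We use $H$-convergence of uniformly elliptic symmetric coefficients, which is a compact and metrizable notion \cite{JKO,Tar}. If $A_m$ has the $H$-limit $\bar A$, the following hold.
\begin{itemize}
\item[(H1)] Dirichlet energies with fixed boundary data converge. The matrix $\bar A$ is recovered a.e.\ from the energies of affine data on small cubes.
\item[(H2)] If $\nabla f_m\wto P$ and $J_m\wto\bar J$ in $L^2$, with $\dv J_m$ precompact in $H^{-1}$, then $J_m\cdot\nabla f_m\to\bar J\cdot P$ as distributions. For test functions $\vartheta\ge0$,
\[
\liminf\int\vartheta\bigl(A_m|\nabla f_m|^2+A_m^{-1}|J_m|^2\bigr)\ge\int\vartheta\bigl(P\cdot\bar AP+\bar J\cdot\bar A^{-1}\bar J\bigr).
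\]
\item[(H3)] If $A_m=1+B_m$ with $B_m\wto0$ and $|B_m|\le\rho\le1/2$, then $\bar A=1-\mathbf M+O(\rho^3)$. Here $\int\vartheta^2\mathbf M_{kl}=\lim\langle\vartheta B_m,\partial_k\partial_l\Delta^{-1}(\vartheta B_m)\rangle$ along a subsequence.
\end{itemize}
The next lemma is an instance of the Landau--Lifshitz--Matheron formula \cite{Math}. That formula predicts that a log-normal conductivity $A$ with $\E\log A=0$ has effective value $\exp[(\frac12-\frac1d)\operatorname{Var}\log A]$.

\begin{lemma}\label{llm}
At scale $t\in(0,1]$, suppose that $\nabla f_m\wto P$ and $A\nabla f_m\wto\bar J$ in $L^{5/2}_{\rm loc}$, and that $\dv(A\nabla f_m)$ is precompact in $H^{-1}_{\rm loc}$. Then $\bar J=e^{\nu(t)}P$.
\end{lemma}

\begin{proof}
Let $\hat\eta_i$ be $\eta_i$ truncated at $\pm n^{-2/5}$, and put $A_i:=\exp(2\sum_{l\le i}\hat\eta_l)$. Let $\nu_i:=\lim\E\eta_i^2$. By Lemma~\ref{logn}, $\nu_i=\nu(t_i)-\nu(t_{i-1})\le C/n$. All estimates below hold in the limit $m\to\infty$. By \eqref{inc},
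\[
\PP(\hat\eta_i\ne\eta_i)\le Cn^{-6/5},\qquad\E e^{2\hat\eta_i}=1+2\nu_i+O(n^{-3/2}).
\]

\emph{Step 1: one layer.} Write $e^{2\hat\eta_i}=(1+B)\,\E e^{2\hat\eta_i}$. At scale $t_i$ we have $B\wto0$, $|B|\le Cn^{-2/5}$ and $\E(B-2\eta_i)^2\le Cn^{-2}$. By Lemma~\ref{logn}, the matrix $\mathbf M$ of (H3) is then four times the corresponding matrix for $\eta_i$, up to $O(n^{-3/2})$.

The quadratic functionals $\langle\vartheta\eta_i,\partial_k\partial_l\Delta^{-1}(\vartheta\eta_i)\rangle$ satisfy Lemma~\ref{lip}(3), so they are asymptotically deterministic. If $\vartheta$ is radial about the center of a cell, the symmetries of the cube force their expectations to form a scalar matrix. Its trace tends to $\nu_i\int\vartheta^2$. Hence the matrix for $\eta_i$ is $\nu_i/4$, and every $H$-limit of $e^{2\hat\eta_i}$ equals
\[
(1+2\nu_i)(1-\nu_i)+O(n^{-6/5})=\exp\bigl(\nu_i+O(n^{-6/5})\bigr).
\]

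\emph{Step 2: all layers.} We claim that, at scale $t_i$, every $H$-limit of $A_i$ lies between $k_i^\pm:=\exp(\nu(t_i)\pm Cin^{-6/5})$. This is trivial for $i=0$. For the induction step, cut a cube at scale $t_i$ into blocks of side $R_{t_{i-1}}$. By stationarity and the induction hypothesis, all but a vanishing fraction of the blocks have two properties. First, $\hat\eta_i$ is constant up to $o(1)$ in mean square. Second, $A_{i-1}$ is $o(1)$-close in the $H$-topology to a field between $k_{i-1}^-$ and $k_{i-1}^+$.

On such a block, the Dirichlet energy for $A_i$ lies between $k_{i-1}^-$ and $k_{i-1}^+$ times that for $e^{2\hat\eta_i}$, up to $o(1)$. This is uniform over boundary data bounded in $W^{1,q}$ with $q>2$, since their traces are precompact in $H^{1/2}$. By Meyers' estimate, the minimizers on the large cube with affine data are bounded in such a space. So the exceptional blocks, and those where the local $W^{1,q}$ norm is large, carry negligible energy. Replace the minimizer for either coefficient, block by block, with the local minimizer for the other. This gives the same comparison of energies on the large cube. The claim follows from (H1) and Step 1.

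\emph{Step 3: removing the truncation.} By Lemma~\ref{logn}, $A_n=A$ off a set of asymptotic density at most $Cn^{-1/5}$. The same lemma and (W1) show that $A^{\pm1}$ and $A_n^{\pm1}$ are bounded in $L^{10}_{\rm loc}$, uniformly in $n$. Put $J_m:=A\nabla f_m$. By H\"older's inequality,
\[
2\int\vartheta J_m\cdot\nabla f_m=\int\vartheta\bigl(A_n|\nabla f_m|^2+A_n^{-1}|J_m|^2\bigr)+O(n^{-1/50}).
\]
Apply (H2) and Step 2, and let $n\to\infty$. With $k:=e^{\nu(t)}$ we obtain $2\bar J\cdot P\ge k|P|^2+k^{-1}|\bar J|^2$, that is, $\bar J=kP$.
\end{proof}

\subsection{Closing the equation}

\begin{proposition}\label{liou}
For $s,t\in[0,1]$,
\begin{equation}\label{LE}
\Gamma(s,t)=\gamma\int_0^t\!\!\int_0^se^{2\Gamma(1,t')+4\Gamma(s',t')}\,ds'\,dt' .
\end{equation}
Consequently, $\Gamma(s,t)=-\frac12\log\bigl(1-s+s\sqrt{1-4\gamma t}\,\bigr)$.
\end{proposition}

\begin{proof}
Let $\phi_j:=1_{\Box_j}/|\Box_j|-1_{\Box_{j+1}}/|\Box_{j+1}|$ and $\phi:=\sum_{j<j(t)}\phi_j$. Then $(Y-Y_t)(0)=\int\phi Y$. Let $v_j$ and $v=\sum_jv_j$ be the solutions for $\phi_j/\bw$ and $\psi:=\phi/\bw$.

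\emph{Step 1: the effect of one hole.} By the proof of Lemma~\ref{lip}, $D_y\int\phi Y$ equals $\Lambda^{-1}\langle\psi,w'\rangle$ up to an error of norm $O(\kappa)$ in $L^2(dy)$. We evaluate $\langle\psi,w'\rangle$ by Lemma~\ref{flux} and \eqref{wclose}, and use Lemma~\ref{sens} for the exceptional $y$.

By \eqref{CZ} with $\hat q=3/2$, we have $\|V_j\|_1\le C(2^ja)^{2/3}$, so $\|V\|_1\le C$. The term containing $E'-E$ therefore has norm $O(\kappa)$ as well. Also $\sigma\|V\|_2\le C$ by \eqref{orth} and \eqref{gam}. Altogether,
\[
\sqrt m\,\Bigl\|D_y\!\int\phi Y+\kappa\,v(y)w(y)\Bigr\|_{L^2(dy)}\to0 .
\]
Since $\kappa\int vw=O(\kappa)$, \eqref{brack} now gives
\begin{equation}\label{Gm}
\Gamma_m(s,t)=\sigma^2\int_0^s\sum_{j,l<j(t)}\E\int v_jw\,\tilde v_l\tilde w\ ds'+o(1),
\end{equation}
where the two copies in the integrand have overlap $s'$.

\emph{Step 2: one scale.} Fix $t'\in(0,t)$ and let $j=j(t')+O(1)$. Work at scale $t'$, with $R:=R_{t'}$ and with $A$ defined from $Y_{t'}$. Put
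\[
F_j:=R^2e^{2Y_{t'}(0)}f_{v_j}(R\,\cdot).
\]
The rescaled $\phi_j$ converges to a difference $\hat\phi_j$ of normalized indicators of two concentric cubes. By \eqref{CZ} with $q=3$ and (W1), $\nabla F_j$ and $A\nabla F_j$ are bounded in $L^{5/2}_{\rm loc}$, and $F_j$ is precompact in $L^5_{\rm loc}$.

By \eqref{pw} and Lemma~\ref{micro}, $A\nabla F_j$ differs from the rescaled $\zeta*J_{v_j}$ by a term that vanishes in $L^2_{\rm loc}$. The divergence of the latter field is bounded and tends weakly to $-\hat\phi_j$. By Lemma~\ref{llm}, every limit $F$ of $F_j$ solves $-e^{\nu(t')}\Delta F=\hat\phi_j$.

Again by \eqref{pw} and Lemma~\ref{micro}, the rescaled function $R^2v_jw$ differs from $AF_j$ by $o(1)$ in $L^2_{\rm loc}$. It is bounded in $L^2$ globally, and $AF_j\wto e^{2\nu(t')}F$ by Lemma~\ref{logn}. Hence $F\in L^2(\R^4)$, and
\[
F=e^{-\nu(t')}G*\hat\phi_j,\qquad G(x):=(4\pi^2|x|^2)^{-1}.
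\]
Lemma~\ref{logn} also gives $A\tilde A\wto e^{4\nu(t')+4\Gamma(s',t')}$. The first bound in \eqref{orth} controls the tails in space. For fixed $j-l$ we obtain
\[
\E\int v_jw\,\tilde v_l\tilde w\ \longrightarrow\ e^{2\nu(t')+4\Gamma(s',t')}\int_{\R^4}(G*\hat\phi_j)(G*\hat\phi_l).
\]

\emph{Step 3: summing the scales.} By scale invariance, the sum of the last integral over $l\in\mathbb Z$ equals $\int_{1<|x|<2}G^2=\log2/(8\pi^2)$. The second bound in \eqref{orth} permits dominated convergence in \eqref{Gm}. With \eqref{gam}, this proves \eqref{LE}.

By Gronwall's inequality, \eqref{LE} has at most one bounded solution. The stated function is $-\frac12\log(1-sB(t))$ with $B(t):=1-\sqrt{1-4\gamma t}$. It vanishes on both axes. Its mixed derivative is $\frac12B'(t)e^{4\Gamma}$, and $B'=2\gamma e^{2\Gamma(1,\cdot)}$. So it solves \eqref{LE}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{macro} when $Z>1$]
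The limit $\Gamma$ does not depend on the subsequence, and $e^{\nu(1)}=Z$. Work at scale $t=1$, which is the scale of the torus. By Lemma~\ref{micro}, $w=(1+o(1))e^{Y_1(0)}A^{1/2}$ in measure, and all the moments we need are bounded. Since $A\wto Z^2$ and $\|w\|_2=1$, we get $e^{Y_1(0)}\to Z^{-1}$. Lemma~\ref{logn} then gives
\[
w\wto Z^{-1/2},\qquad w^2\wto1,\qquad w^2\tilde w^2\wto e^{4\Gamma(s,1)}=(1-s+sZ^{-2})^{-2}.
\]
This is (1). For (2), let $v$ be the solution for $\psi_\varphi$. As in Step 2 above, \eqref{CZ}, \eqref{pw} and Lemma~\ref{llm} apply. They show that $f_v$ is precompact in $L^5$, and that $\zeta*J_v\wto Z^{-2}e^{\nu(1)}\nabla f=Z^{-1}\nabla f$ for each limit $f$. Since $-\dv J_v=w\psi_\varphi\wto-Z^{-1}\Delta\varphi$, we have $f=\varphi-\int\varphi$. The second bound in \eqref{pw} finishes the proof.
\end{proof}

\appendix
\section{Optimality of the range}

We prove Theorem~\ref{thm3}. Among order $m/\log m$ disjoint balls in $D$, each of volume $\log m/(2m)$, at least $k$ contain no center with probability tending to one. As $r\ll m^{-1/d}$, on this event
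\begin{equation}\label{hole}
\lambda_m^{(k)}\le C(m/\log m)^{2/d}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm3}(1)]
The first claim is \eqref{hole}. For the second, cut space into cubes of volume $K/m$. If such a cube has a center in its middle half, the capacitary Poincar\'e inequality \cite{Maz} gives $\int|\nabla u|^2\ge(c\mu/K)\int u^2$ on it, for all $u$ vanishing on the holes. The other cubes that meet $D$ have expected total volume at most $Ce^{-cK}$. By the Cauchy--Schwarz inequality,
\[
\|u_m^{(k)}\|_1\le(CK\lambda_m^{(k)}/\mu)^{1/2}+O_\PP(e^{-cK/2}).
\]
Let $m\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}(2)]
Suppose that $u_m^{(1)}\to\varphi:=\varphi^{(1)}>0$. Fix a ball $B$ with $\overline B\subset D$ and a large $M$. Add $n:=\lceil M/\kappa\rceil=O(\sqrt m)$ independent uniform points $y_1,\dots,y_n$ in $B$, one at a time. Let $u_j$ and $\lambda_j$ be the ground state and its eigenvalue after $j$ additions.

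Fix a neighborhood $D'$ of $\overline D$ with $|D'|<1$. Given the numbers of points in $B$ and in $D'\setminus B$, the points are uniform in these two sets. By the local limit theorem for these numbers, the law in $D'$ after $j$ additions is contiguous to the original one, uniformly in $j\le n$. So $u_j\to\varphi$ in probability and \eqref{hole} holds for $\lambda_j$, uniformly in $j$.

Take $\vartheta\in C_c^\infty(D\setminus\overline B)$, $\vartheta\ne0$. The trial function $\vartheta u_0$ and \eqref{IMS} give $\lambda_n-\lambda_0\le C$ with probability tending to one, where $C$ does not depend on $M$.

For the opposite bound, let $\ell:=m^{-1/d}$ and consider the segments of length $\ell$ that start at $y_j$. We claim that, with probability tending to one, at least half of them have the following two properties.
\begin{itemize}
\item On the whole segment, $|u_{j-1}-\varphi(y_j)|\le\varphi(y_j)/2$.
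\item At some point of the segment, $u_j\ge\varphi(y_j)/2$.
\end{itemize}
The first holds because $y_j$ is independent of $u_{j-1}$, and the mean square oscillation along a segment is at most $C\ell^2\lambda_{j-1}\to0$. For the second, note that, given the configuration after $j$ additions, $y_j$ is uniformly chosen among its points in $B$. The average of $1_{B_\ell(x)}/|B_\ell|$ over those points $x$ has a tight $L^2$ norm. So $\fint_{B_\ell(y_j)}|u_j-\varphi|\to0$.

Along each such segment, $u_j/u_{j-1}$ rises from $0$ at distance $r$ to at least $1/3$. By Picone's inequality,
\[
\lambda_j-\lambda_{j-1}\ge\int u_{j-1}^2\,|\nabla(u_j/u_{j-1})|^2\ge c\Bigl(\int_r^\ell s^{1-d}ds\Bigr)^{-1}\ge c\kappa .
\]
Hence $\lambda_n-\lambda_0\ge cM/2$ with probability tending to one, where $c$ does not depend on $M$. For large $M$ this is a contradiction.
\end{proof}

\end{document}
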